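# A band-generator proof of the Luo–Wan theorem on Jones' representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Wan embedded the oriented Thompson group $\vec F$ in their oriented dyadic braid group. They showed that this embedding matches Jones' links and matrix coefficients for $\vec F$ with those for braids. We give a closed formula for the embedding in the defining generators and deduce their theorem from one cancellation, one local isotopy and a count of letters. We also show that the dyadic braid group has rank four.

## 1. Introduction

Jones obtained his polynomial from representations of braid groups [J1], and later from a representation $\pi_J$ of $\vec F$ [J2]. The second construction assigns to each $g\in\vec F$ an oriented link $L(g)$, defined up to split unknots.

Luo and Wan [LW1] introduced a group $B_{\vec F}$ containing all braid groups. It has a closure map $\mathfrak{cl}$ and a unitary representation $J_{\vec F}$ extending Jones' braid representations. These objects are constructed in §2. Their main result is the following.

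**Theorem** ([LW1, Theorems 1.2 and 1.4]). *There is an injective homomorphism $\iota:\vec F\to B_{\vec F}$ such that, for every $g\in\vec F$,*

*(a) $\mathfrak{cl}(\iota(g))=L(g)$, as oriented links up to split unknots;*

*(b) $\langle\pi_J(g)\xi,\xi\rangle=\langle J_{\vec F}(\iota(g))\epsilon,\epsilon\rangle$.*

**What is new.** To each standard dyadic partition $I$ with $n$ intervals we attach an explicit product $\beta_I$ of $n-1$ band generators, and we put
$$\iota(g)=\beta_{gI}^{-1}\,g\,\beta_I .$$
This is the same map as in [LW1] (Remark 3). The formula and the resulting proof are new. The only earlier proof I know is that of [LW1], and the two compare as follows.

| Step | In [LW1] | Here |
|---|---|---|
| Constructing $J_{\vec F}$ | Concentration structures on categories [LW3] | A skew group algebra |
| $\iota$ is a well-defined homomorphism | Reidemeister moves on grid braids | Cancellation in the group |
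| Identifying the link | The half grid equivalence theorem of [LW2], then conversion of grids to braids | One induction on Jones' tangle |
| The braid has writhe zero | Legendrian invariants computed in [LW2], transverse push-offs and the self-linking formula | $(n-1)-(n-1)=0$ |

Luo and Wan also show that seven elements generate $B_{\vec F}$ [LW1, Theorem 1.5 and §6]. In §6 we give a shorter argument which yields the optimal number, four.

**Credit.** The semidirect product decomposition of $B_{\vec F}$ and the device of adding strands at the rear are in [LW1]. Passing return strands behind a braid is the classical idea used to turn arc presentations into braids [Cr], and it also underlies [LW1]. Defining a homomorphism on pairs of trees as a fraction follows Jones [J3].

**Results used.** Besides the elementary description of Thompson's group $F$ by partitions [CFP], we use three standard results, each stated in §2:

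- the Birman–Ko–Lee presentation of braid groups;
- the Golan–Sapir description of $\vec F$;
- the invariance of the Kauffman bracket.

No result of [LW1], [LW2] or [LW3] is used.

## 2. The objects in the theorem

### Partitions and parity

A *standard interval* is an interval $[k/2^r,(k+1)/2^r)\subseteq[0,1)$. A *partition* is a finite partition of $[0,1)$ into standard intervals. Any two partitions have a common refinement, and every refinement is obtained by repeatedly halving intervals.

A partition $I$ is *adapted* to $g\in F$ if $g$ maps each interval of $I$ affinely onto a standard interval. The images then form a partition $gI$. Every sufficiently fine partition is adapted to $g$, and so is every refinement of an adapted partition.

Call a dyadic rational *odd* or *even* according to the sum of its binary digits. By [GS, Theorems 1 and 2], $\vec F$ is the subgroup of $F$ that preserves parity, and it is isomorphic to the Brown–Thompson group $F_3$. Thus it has a presentation
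$$\vec F=\langle g_0,g_1,\dots\mid g_kg_j=g_jg_{k+2}\ \ (j<k)\rangle .$$

Let $K$ be a standard interval with left endpoint $\ell$, midpoint $m$ and quarter points $u<v$. In binary, $\ell,u,m,v$ are $0.w00,\ 0.w01,\ 0.w10,\ 0.w11$ for some word $w$. Hence
$$(\ell,u,m,v)\ \text{ is (odd, even, even, odd) or (even, odd, odd, even).}\tag{1}$$
In particular, exactly one of $\ell,m$ is odd. Call it $\lambda(K)$.

Let $E_I$ be the set of left endpoints and midpoints of the intervals of $I$. Let $P_I$ be its odd points and $Q_I$ its even points. Each interval of $I$ contains one point of $P_I$ and one of $Q_I$.

### The dyadic braid group

Braids run downwards, and in a product the right-hand factor is on top. In the Artin generator $\sigma_i$, the strand moving left passes in front. This is a positive crossing.

Let $D$ be the set of dyadic rationals in $(0,1)$. For finite $P\subset D$, let $B_P$ be the braid group with endpoints $P$. For $x<y$ in $P$, the *band generator* $\sigma_{xy}$ is the positive half twist of the strands $x$ and $y$, in front of all the others. It is conjugate to an Artin generator. By [BKL, Proposition 2.1], these elements generate $B_P$ with defining relations
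$$\sigma_{xy}\sigma_{zt}=\sigma_{zt}\sigma_{xy}\quad\text{if }(x-z)(x-t)(y-z)(y-t)>0,\tag{2}$$
$$\sigma_{xy}\sigma_{yz}=\sigma_{xz}\sigma_{xy}=\sigma_{yz}\sigma_{xz}\quad\text{if }x<y<z.\tag{3}$$

For $P\subset P'$, adding vertical strands at the rear embeds $B_P$ in $B_{P'}$ and sends $\sigma_{xy}$ to $\sigma_{xy}$. Let $B_D$ be the union of these groups. The group $\vec F$ acts on $B_D$ by relabelling endpoints. Put
$$B_{\vec F}=B_D\rtimes\vec F,\qquad g\,\sigma_{xy}\,g^{-1}=\sigma_{g(x)g(y)}.\tag{4}$$
The usual presentation of this semidirect product is exactly [LW1, Definition 1.1].

For $b\in B_P$ and $f\in\vec F$, let $\mathfrak{cl}(bf)$ be the closure $\widehat b$, up to split unknots. Enlarging $P$ only adds split unknots, so this is well defined.

### Its Jones representation

Put $\delta=-A^2-A^{-2}$. The Kauffman relations replace a crossing by $A$ times one smoothing plus $A^{-1}$ times the other, and replace a circle by $\delta$. They reduce a link diagram $X$ to a scalar $\langle X\rangle$. By [K], they imply invariance under the second and third Reidemeister moves, and
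$$(-A^3)^{-\operatorname{writhe}(X)}\langle X\rangle\ \text{ is an invariant of oriented links.}\tag{5}$$

The Temperley–Lieb algebra $TL_P$ is the $\mathbb Z[A^{\pm1}]$-span of tangle diagrams with top and bottom ends at $P$, modulo the Kauffman relations. Adding a rear strand respects the relations, since the strand can be slid off the disc where a relation is applied. So we can form the direct limit $TL_D$ and the skew group algebra
$$TL_{\vec F}=\bigoplus_{f\in\vec F}TL_D\,f,$$
where $f$ again acts by relabelling. The element written $[P,\alpha,f]$ in [LW1] is $\alpha f$.

Let $*$ denote reflection in a horizontal line, together with $A\mapsto A^{-1}$. For $\alpha\in TL_P$, set
$$(\alpha f)^*=f^{-1}\alpha^*,\qquad \tau(\alpha f)=\delta^{-|P|}\langle\widehat\alpha\rangle,$$
and extend additively. A rear strand adds a split circle to $\widehat\alpha$, so $\tau$ is independent of $P$. The inner product is $\langle\theta,\gamma\rangle=\tau(\gamma^*\theta)$, and $\epsilon$ is the unit.

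Define $J_{\vec F}(bf)=[b]f$, acting by left multiplication, where $[b]$ is the class of a diagram of $b$. This is a homomorphism, and on each $B_P$ it is Jones' representation. It is unitary because $[b]^*=[b^{-1}]$. By definition,
$$\langle J_{\vec F}(bf)\epsilon,\epsilon\rangle=\delta^{-|P|}\langle\widehat b\rangle\qquad(b\in B_P).\tag{6}$$

### Jones' links and the representation $\pi_J$

We recall Jones' construction [J2], with the conventions of [LW1, §2.2]. The tangle $T_I$ lies above a horizontal line and has its ends on that line at $E_I$. For the trivial partition it is a single cap joining $0$ to $\frac12$. When an interval $K$ is halved, the existing ends are extended downwards, and a cap joining $u$ to $v$ is added in front of the strand at $m$:

```
   |       |              |       |
   |       |      -->     |   .-------.
   |       |              |   |   |   |
   l       m              l   u   m   v
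```

By (1), each arc has one odd and one even end. Jones' orientation runs from the odd end to the even end.

Let $I$ have $n$ intervals and be adapted to $g\in\vec F$. The diagram $L(I,gI)$ consists of $T_I$ above the reflection of $T_{gI}$, with ends joined in order and the orientation of the lower half reversed. Its class up to split unknots is $L(g)$.

For $\pi_J$, take the span of tangles with ends $E_I$, modulo the Kauffman relations, with inner product $\delta^{-n}\langle\gamma^*\theta\rangle$. Pass to the direct limit under the halving rule above. The operator $\pi_J(g)$ moves the ends from $E_I$ to $E_{gI}$, and $\xi$ is the common class of the $T_I$. So, by definition,
$$\langle\pi_J(g)\xi,\xi\rangle=\delta^{-n}\langle L(I,gI)\rangle.\tag{7}$$

## 3. The embedding

For a standard interval $K$ with left half $K_0$ and right half $K_1$, put
$$\sigma_K=\sigma_{\lambda(K_0)\lambda(K_1)}.$$
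A partition $I$ with $n$ intervals is obtained from $[0,1)$ by halving $n-1$ intervals. Define
$$\beta_I=\prod_{K\text{ halved}}\sigma_K,\qquad\text{with shorter intervals to the left.}$$
For example, $I=\{[0,\frac14),[\frac14,\frac12),[\frac12,1)\}$ gives $\beta_I=\sigma_{\frac18\frac14}\sigma_{\frac14\frac12}$.

By (2), disjoint intervals give commuting factors, so the order among intervals of equal length is irrelevant. Suppose $I'$ is obtained by halving $K\in I$. Every previously halved interval shorter than $K$ is disjoint from $K$, so
$$\beta_{I'}=\sigma_K\,\beta_I.\tag{8}$$

**Proposition 1.** *The formula $\iota(g)=\beta_{gI}^{-1}\,g\,\beta_I$, with $I$ adapted to $g$, defines an injective homomorphism $\vec F\to B_{\vec F}$.*

*Proof.* Let $I'$ be obtained by halving $K\in I$. Since $g$ is affine on $K$ and preserves parity, (4) gives $g\sigma_K=\sigma_{gK}\,g$. By (8),
$$\beta_{gI'}^{-1}\,g\,\beta_{I'}=\beta_{gI}^{-1}\,\sigma_{gK}^{-1}\,g\,\sigma_K\,\beta_I=\beta_{gI}^{-1}\,g\,\beta_I .$$
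Passing to common refinements shows that $\iota(g)$ is independent of $I$.

Given $g,h\in\vec F$, choose $I$ adapted to $h$ with $hI$ adapted to $g$. Then
$$\iota(g)\iota(h)=\beta_{ghI}^{-1}\,g\,\beta_{hI}\cdot\beta_{hI}^{-1}\,h\,\beta_I=\iota(gh).$$
The projection $B_{\vec F}\to\vec F$ sends $\iota(g)$ to $g$, so $\iota$ is injective. ∎

The braid $\beta_I$ lies in $B_{P_I}$. Numbering its strands from left to right gives an ordinary $n$-braid $b_I$. Conjugation by $g$ only relabels endpoints, preserving their order. Therefore
$$\iota(g)=b\,g,\quad\text{where } b\in B_{P_{gI}}\text{ is the $n$-braid } b_{gI}^{-1}b_I.\tag{9}$$

## 4. The link

Draw $b_I$ with its top ends at $P_I$ and its bottom ends at $Q_I$. To each top end $p$ attach a *return strand*, which goes straight back until it is behind the braid, and then vertically down to the point $p$ of the bottom line. Orient the return strands upwards. The result is an oriented tangle with ends $E_I$, which we call the *fold* of $b_I$.

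**Lemma 2.** *The fold of $b_I$ is isotopic to $T_I$, relative to its ends.*

*Proof.* For the trivial partition, both are a single unknotted arc from $\frac12$ to $0$.

Suppose the lemma holds for $I$, and let $I'$ be obtained by halving the $i$-th interval $K$. Of the two quarter points of $K$, let $p$ be the odd one and $q$ the even one. Then $P_{I'}=P_I\cup\{p\}$ and $Q_{I'}=Q_I\cup\{q\}$. We first claim:

> $(*)$ The braid $b_{I'}$ can be drawn in two stages. The upper stage is $b_I$, drawn from $P_I$ to $Q_I$, with a new vertical strand at $p$ behind it. In the lower stage, the new strand moves from $p$ to $q$ in front of the other strands, which stay vertical.

The points $\lambda(K_0)$ and $\lambda(K_1)$ have positions $i$ and $i+1$ in $P_{I'}$. So (8) reads
$$b_{I'}=\sigma_i\,b_I^+,$$
where $b_I^+$ is $b_I$ with a rear strand that starts and ends at the position of $p$ in $P_{I'}$. We compare this with $(*)$ in the two cases of (1).

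* **$\ell$ is odd.** Then $\ell<q<m<p$, with $\ell\in P_I$ and $m\in Q_I$. The vertical strand at $p$ starts and ends in position $i+1$, so the upper stage is $b_I^+$. The lower stage moves it left, in front of the strand at $m$. This is $\sigma_i$.

* **$\ell$ is even.** Then $\ell<p<m<q$, with $\ell\in Q_I$ and $m\in P_I$. The vertical strand at $p$ runs behind $b_I$ from position $i$ to position $i+1$. So does the new strand of $\sigma_ib_I^+$, because the strand moving right in $\sigma_i$ is the rear one. A rear strand is determined up to isotopy by its end positions, so the upper stage is $\sigma_ib_I^+$. The lower stage has no crossings, since $m\notin Q_I$.

This proves $(*)$.

Now fold this drawing. In the upper stage, the new strand and its return strand form a hairpin of two vertical segments, one directly behind the other. The rectangle between them lies behind $b_I$. It also misses the other return strands, whose horizontal coordinates differ from $p$. Push the hairpin down across this rectangle into the lower stage.

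What remains in the upper stage is the fold of $b_I$, which is $T_I$ by induction. In the lower stage its ends continue vertically, and there is one extra cap from $p$ to $q$. The only point of $E_I$ between $p$ and $q$ is $m$, and the cap passes in front of the strand there. This is the rule that defines $T_{I'}$. ∎

**Proof of (a).** Since $g$ preserves order and parity, we may rescale horizontally so that $P_I$ coincides with $P_{gI}$ and $Q_I$ with $Q_{gI}$. By Lemma 2, we may replace the two halves of $L(I,gI)$ by the fold of $b_I$ and the reflected fold of $b_{gI}$.

In front we see $b_I$ followed by the reflection of $b_{gI}$, which is $b_{gI}^{-1}$. Behind, the return strands join into $n$ parallel arcs leading from the bottom of this braid to its top. Hence
$$L(I,gI)\ \text{ is isotopic, as an oriented link, to the closure of }\ b_{gI}^{-1}b_I.\tag{10}$$
No split unknots have been added or removed. Together with (9), this proves (a). ∎

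**Remark 3.** Our $\iota$ is the map defined in [LW1, §4.2]. By its definition, the upper half of the grid braid used there starts with vertical strands at $P_I$ and moves the strand at $\frac12$ to $0$. Then, for each halved interval, longest first, it moves the strand at the odd quarter point to the even one. Every move passes in front of the other strands. Iterating $(*)$ shows that this braid is $b_I$. The lower half is the reflection of the corresponding braid for $gI$. So the whole grid braid is $b_{gI}^{-1}b_I$, as in (9).

## 5. The matrix coefficients

**Proof of (b).** We check that both diagrams in (10) have writhe zero.

Each of $b_I$ and $b_{gI}$ is a product of $n-1$ band generators, and each band generator has exponent sum $1$. So the closure of $b_{gI}^{-1}b_I$ has writhe zero.

For Jones' diagram the fact is well known, and the reason is as follows. Consider the crossing of $T_I$ created by halving $K$. If $m$ is odd, the rear strand runs upwards and, by (1), the cap runs from left to right. If $m$ is even, both directions are reversed. Thus all $n-1$ crossings of $T_I$ are positive, and all $n-1$ crossings of the reflected $T_{gI}$ are negative.

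By (5) and (10), the two diagrams therefore have the same bracket. Now (7), (6) and (9) give
$$\langle\pi_J(g)\xi,\xi\rangle=\delta^{-n}\langle L(I,gI)\rangle=\delta^{-n}\Big\langle\widehat{b_{gI}^{-1}b_I}\Big\rangle=\langle J_{\vec F}(\iota(g))\epsilon,\epsilon\rangle .$$
This completes the proof of the theorem. ∎

## 6. Four generators

This section is independent of §§3–5.

**Proposition 4.** *The group $B_{\vec F}$ is generated by $g_0,g_1,g_2$ and $\sigma_{\frac12\frac34}$. It cannot be generated by three elements.*

*Proof.* Give each standard interval the parity of its left endpoint. The increasing affine map between two standard intervals of equal parity replaces one binary prefix by another of the same parity. It therefore preserves the parity of dyadic points. By (1), halving an interval produces one interval of the same parity followed by one of the opposite parity.

Cut an interval $[s,t)$ with dyadic endpoints into standard intervals, and halve every piece that has the same parity as its right neighbour. The parities now alternate. Halving the last piece adds one more piece and keeps them alternating. So for every large $N$, we can cut $[s,t)$ into $N$ standard intervals whose parities alternate, starting with that of $s$.

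Let $x<y$ lie in $D$, with $x$ odd and $y$ even. Cut up the six intervals
$$[0,\tfrac12),\ [\tfrac12,\tfrac34),\ [\tfrac34,1)\qquad\text{and}\qquad[0,x),\ [x,y),\ [y,1)$$
in this way, using the same $N$. Matching the pieces in order gives $f\in\vec F$ with $f(\frac12)=x$ and $f(\frac34)=y$.

Let $H$ be the subgroup generated by the four given elements. It contains $\vec F$, since $g_{k+2}=g_0^{-1}g_kg_0$ for $k\ge1$. By (4), it contains every $\sigma_{xy}$ with $x$ odd and $y$ even. Both parities are dense in $(0,1)$, so (3) supplies the remaining generators:

* If $x<y$ are both odd, choose an even $z>y$. Then $\sigma_{xy}=\sigma_{yz}\sigma_{xz}\sigma_{yz}^{-1}\in H$.
* If $y<z$ and $y$ is even, choose an odd $x<y$. Then $\sigma_{yz}=\sigma_{xy}^{-1}\sigma_{xz}\sigma_{xy}\in H$.

Hence $H=B_{\vec F}$.

For the lower bound, let $e_1,\dots,e_4$ be the standard basis of $\mathbb Z^4$. Send $g_0\mapsto e_1$, send $g_{2k-1}\mapsto e_2$ and $g_{2k}\mapsto e_3$ for $k\ge1$, and send every $\sigma_{xy}\mapsto e_4$. This respects all the defining relations and maps $B_{\vec F}$ onto $\mathbb Z^4$. So at least four generators are needed. ∎
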